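\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\bfk}{\mathbf k}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\RB}{\mathrm{RB}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Mixable shuffle algebras on arbitrary semigroups]{Structure theorems for mixable shuffle algebras on arbitrary abelian semigroups}
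\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Xie described the mixable shuffle algebras of special classes of abelian semigroups over $\FF_p$, $\ZZ_p$ and $\ZZ$. We treat arbitrary abelian semigroups. Over any local ring and for any weight, the algebra is the tensor product of an explicitly presented algebra and the algebra of the periodic letters. Over $\FF_p$ we determine the second factor too, which gives a structure theorem with no hypothesis on the semigroup. Over $\ZZ_p$ we decide exactly when the whole algebra has a presentation of the first kind. Over $\ZZ$ we prove a similar decomposition for semigroups of bounded torsion, and show that it does not extend to all finitely generated semigroups.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\bfk$ is a commutative unitary ring and $p$ is a prime. Semigroups are abelian, of any cardinality, and possibly empty. The tensor product of a countably infinite family of copies of an algebra $R$ is written $R^{\ot\infty}$.

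\subsection{Rota-Baxter algebras and mixable shuffle algebras}
Let $S$ be a semigroup and $\lambda\in\bfk$. The {\bf mixable shuffle algebra} $\MS_{\bfk,\lambda}(S)$ is the free $\bfk$-module on the words $s_1\ot\cdots\ot s_n$, with $s_i\in S$ and $n\ge0$. Its unit is the empty word, and its product is given by
\[
(s\ot u)\diamond(t\ot v)=s\ot\big(u\diamond(t\ot v)\big)+t\ot\big((s\ot u)\diamond v\big)+\lambda\,(st)\ot(u\diamond v).
\]
For $S=\ZZ_{>0}$ and $\lambda=1$ this is the algebra of quasi-symmetric functions. If $S$ is a monoid, then by Guo and Keigher~\cite{GK} the free commutative Rota-Baxter algebra of weight $\lambda$ on $\bfk S$ is
\begin{equation}\label{eq:rb}
\RB_{\bfk,\lambda}(\bfk S)=\bfk S\ot\MS_{\bfk,\lambda}(S).
\end{equation}

\subsection{Earlier structure theorems}
Over $\QQ$, the algebra $\MS_{\QQ,\lambda}(S)$ is polynomial on the Lyndon words \cite{Ra,NR,Ho,GX}. Hazewinkel~\cite{Ha1} proved the Ditters conjecture that $\MS_{\ZZ,1}(\ZZ_{>0})$ is polynomial, and later obtained explicit generators from $\lambda$-operations~\cite{Ha2}. Baker and Richter~\cite{BR} gave a topological proof.

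Guo and Xie \cite[Theorem 3.17]{GX} determined $\MS_{\FF_p,\lambda}(S)$, $\lambda\neq0$, for two classes of well-ordered semigroups. In their class $\mathcal P$ the map $s\mapsto s^p$ is strictly increasing and $s^p\ge s$. In their class $\mathcal J$ one has $s^{p^2}=s^p$. Over $\ZZ_p$ they treated finitely generated free semigroups and, with relations that are not explicit, the class $\mathcal J$ \cite[Theorem 4.5]{GX}. Over $\ZZ$ they proved polynomiality for free semigroups on at most countably many generators \cite[Theorems 5.3, 5.4]{GX}.

The closest later work that we know is Kuhn's~\cite{Ku}, which overlaps with~\cite{NR}. It concerns quasi-shuffle algebras of connected graded algebras of finite type. Kuhn classifies them over perfect fields by the Frobenius map, and decides when they are polynomial over such fields and over $\ZZ$. None of these results covers, for instance, the group $\ZZ/3$ over $\FF_2$.

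\subsection{Arbitrary semigroups}
Call $s\in S$ {\bf periodic} (for $p$) if $s^{p^m}=s$ for some $m\ge1$. The least such $m$ is its {\bf period}. The periodic elements form a subsemigroup $P$. There are two difficulties for general $S$. The map $s\mapsto s^p$ can identify letters, and it can permute them cyclically. In both cases it no longer acts on Lyndon words.

Section~\ref{sec:loc} deals with the first difficulty. For every $S$, every $\Zp$-algebra $\bfk$ and every $\lambda$, we prove (Theorem~\ref{thm:loc}) that
\[
\MS_{\bfk,\lambda}(S)\cong\MS_{\bfk,\lambda}(P)\ot
\frac{\bfk[x_{y,i}\mid y\in Y,\ i\ge0]}{\big\langle x_{y,i}^p+p\,x_{y,i+1}-\lambda^{(p-1)p^i\ell(y)}x_{f(y),i}\big\rangle}.
\]
Here $Y$ is the set of Lyndon words with a letter outside $P$, $\ell$ is the length, and $f$ is a map that can be chosen by counting alone.

Section~\ref{sec:fp} deals with the second. Over $\FF_p$, in nonzero weight, the periodic factor is an explicit tensor product of algebras $\FF_p\times\FF_{p^d}$. This gives our main theorem (Theorem~\ref{thm:fp}), which removes all hypotheses on $S$ from \cite[Theorem 3.17]{GX}.

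In Section~\ref{sec:zp} we show that over $\ZZ_p$, in unit weight, the whole algebra has a presentation of the displayed kind if and only if no period is divisible by $p$ (Theorem~\ref{thm:zp}).

In Section~\ref{sec:z} we treat all primes at once for semigroups of bounded torsion (Theorem~\ref{thm:z}). These include all finite, all finitely generated cancellative and all free semigroups. A semigroup with four generators shows that the hypothesis cannot be dropped (Theorem~\ref{thm:ex}). We do not characterize all the semigroups for which the integral decomposition holds. Table~\ref{tb} compares the ranges.

\begin{table}[ht]
\caption{Structure theorems for $\MS_{\bfk,\lambda}(S)$}\label{tb}
\begin{tabular}{|c|c|c|c|}
\hline
base ring & $S$ in \cite{GX} & $S$ in this paper & Theorem\\ \hline
local ring & -- & arbitrary & \ref{thm:loc}\\
$\FF_p$ & $\mathcal P$, $\mathcal J$ & arbitrary & \ref{thm:fp}\\
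$\ZZ_p$ & free of finite rank, $\mathcal J$ & arbitrary & \ref{thm:zp}\\
$\ZZ$ & free of countable rank & bounded torsion & \ref{thm:z}\\ \hline
\end{tabular}
\end{table}

The use of Frobenius lifts to produce generators comes from Hazewinkel~\cite{Ha2}, and the operator $\delta$ below is Joyal's~\cite{Jo}. Equivariant splittings of indecomposables also play a central part, in a different setting, in~\cite{Ku}.

\section{Structure theorems on local rings}\label{sec:loc}

\subsection{Notations and known results}
For a free abelian group $A$, let $T(A)=\bigoplus_{n\ge0}A^{\ot n}$, with positive part $T^+(A)$. Put $H(S)=\MS_{\ZZ,1}(S)$. This ring is filtered by length, and its associated graded ring is $T(\ZZ S)$ with the shuffle product. Deconcatenation $\Delta$ makes it a Hopf algebra, with counit $\varepsilon$. The endomorphism $s\mapsto s^n$ of $S$, and every map that it induces, is denoted by $\psi^n$. We often omit $\diamond$, but products and powers of letters are always taken in $S$.

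A {\bf filtered isomorphism} is a homomorphism of filtered rings that is bijective on the associated graded rings. For a filtered ring $R$ put
\[
R_{\bfk,\lambda}=\bfk\ot_{\ZZ[t]}\bigoplus\nolimits_n (F_nR)\,t^n,\qquad t\mapsto\lambda .
\]
The map $w\mapsto wt^{\ell(w)}$ identifies $\MS_{\bfk,\lambda}(S)$ with $H(S)_{\bfk,\lambda}$. All our filtered rings have bases adapted to the filtration, so this construction commutes with tensor products. Thus a filtered isomorphism in weight $1$ gives isomorphisms in all weights. If $\lambda$ is a unit, then $\MS_{\bfk,\lambda}(S)\cong\bfk\ot H(S)$.

The {\bf content} of a word is the multiset of its letters. We use the following facts.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item \cite[Theorem 3.3]{GX} We have $\psi^p(x)\equiv x^p \pmod p$ for all $x\in H(S)$.
\item \cite{MR}, \cite[Theorem 6.1]{Re} Let $w=w_1^{\ot i_1}\ot\cdots\ot w_r^{\ot i_r}$ be the factorization of a word into Lyndon words $w_1>\cdots>w_r$. The shuffle product of these $i_1+\cdots+i_r$ factors, divided by $i_1!\cdots i_r!$, equals $w$ plus an integral combination of smaller words of the same content.
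\item {\rm(Dwork; see \cite[Lemma 1.1]{He})} Let $R$ be a torsion-free ring with an endomorphism $\psi^p$ lifting the Frobenius for each $p$. Suppose that $a_1,a_2,\ldots\in R$ satisfy $a_{pn}\equiv\psi^p(a_n)\pmod{p^{v_p(n)+1}}$ for all $p$ and $n$. Then $a_n=\sum_{d\mid n}d\,b_d^{n/d}$ for some $b_d\in R$. Hence $\exp(\sum a_nt^n/n)=\prod(1-b_dt^d)^{-1}$ lies in $R[[t]]$.
\end{enumerate}
\end{theorem}

Let $L(A)$ be the quotient of $T^+(A)$ by the shuffle products of nonempty words, taken modulo torsion. Let $\pi:T^+(A)\to L(A)$ be the projection. For a free module $M$ over $\ZZ$ or $\Zp$, let $\Gamma(M)\subseteq\Sym(M\ot\QQ)$ be the algebra generated by the $x^m/m!$, $x\in M$. By Theorem~\ref{thm:known}(2), the Lyndon words in any ordered basis of $A$ form a basis of $L(A)$, and they identify the shuffle ring $T(A)$ with $\Gamma(L(A))$.

We write $L(S)=L(\ZZ S)$. It is the direct sum of its components $L_v$ of content $v$. For a subsemigroup $S'$ put $L(S,S')=L(S)/L(S')$.

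\begin{lemma}\label{lem:gamma}
Let $\sigma:M\to T^+(A)$ be a graded linear map with $\pi\sigma$ bijective. Then $\sigma$ extends to a ring isomorphism $\Gamma(M)\to T(A)$. The same holds over $\Zp$.
\end{lemma}
\begin{proof}
Identify $M$ with $L(A)$ and $T(A)$ with $\Gamma(L(A))$. Let $\Gamma^{\ge j}$ be the part of polynomial degree at least $j$. Since $\Gamma^{\ge1}$ is closed under $x\mapsto x^m/m!$, the map $\sigma$ extends. Since $\sigma(x)\equiv x\bmod\Gamma^{\ge2}$, the extension is the identity on each $\Gamma^{\ge j}/\Gamma^{\ge j+1}$. This filtration is finite in each length.
\end{proof}

\subsection{Equivariant sections}
We want sections of $\pi$ that commute with $\psi^p$. Lyndon words do not provide one: if $a<b$ and $a^p=b^p$, then $\psi^p$ kills the class of $a\ot b$ but not the word. Here the right lift is $(a-b)\ot b$. The next result makes such corrections coherently in all lengths.

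\begin{prop}\label{pp:dk}
For totally ordered sets $X$ there are graded sections $\sigma_X:L(\ZZ X)\to T^+(\ZZ X)$ of $\pi$ that are natural for all weakly increasing maps.
\end{prop}
\begin{proof}
By passing to direct limits, it suffices to treat the sets $[m]=\{0,\dots,m\}$. Fix a length $n\ge1$. We must split the surjection of cosimplicial abelian groups $(\ZZ[\bullet])^{\ot n}\to L_n(\ZZ[\bullet])$, where $\ZZ[m]$ has basis $e_0,\dots,e_m$.

Put $\ZZ[-1]=0$. Define $h:\ZZ[m]\to\ZZ[m-1]$ by $h(e_0)=0$ and $h(e_i)=e_{i-1}$ for $i\ge1$. The coface maps satisfy $hd^0=\id$ and $hd^i=d^{i-1}h$ for $i\ge1$. The functor $L_n$ preserves these identities, and $L_n(0)=0$. So $L_n(h)$ contracts the cochain complex of $L_n(\ZZ[\bullet])$.

The normalized complex is a direct summand of that complex. It is therefore a contractible complex of free abelian groups, hence a direct sum of complexes $\ZZ\xrightarrow{\id}\ZZ$, hence projective. By the Dold--Kan equivalence \cite[\S8.4]{We}, $L_n(\ZZ[\bullet])$ is a projective cosimplicial abelian group, so the surjection splits.
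\end{proof}

\begin{lemma}\label{lem:order}
Let $g:X\to X$ be a map. Write $x\approx x'$ if $g^ix=g^ix'$ for some $i$.
\begin{enumerate}
\item Suppose that $X/{\approx}$ has a total order for which $g$ is strictly increasing, and let $\prec$ be any total order on $X$. Compare inequivalent elements by their classes. For distinct $x\approx x'$, put $x<x'$ if $g^ix\prec g^ix'$ for the largest $i$ with $g^ix\ne g^ix'$. This is a total order on $X$ for which $g$ is weakly increasing.
\item Such an order on $X/{\approx}$ exists if every periodic point of $g$ is fixed.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) On each class this is the lexicographic order of the sequences $(g^ix)_i$, read from the tail. If $gx\neq gx'$, then $gx$ and $gx'$ compare as $x$ and $x'$ do.

(2) On $X/{\approx}$ the map $g$ is injective and has no cycle of length greater than one. Its components are thus points and copies of $\ZZ_{\ge0}$ or $\ZZ$ with the shift. Order each naturally, and order the set of components arbitrarily.
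\end{proof}

Letters that are permuted cyclically cannot be ordered in this way, so we attach them to the other letters. For a subsemigroup $S'\subseteq S$ put
\[
X(S,S')=\{*\}\cup\{s\ot u_1\ot\cdots\ot u_j\mid s\in S\setminus S',\ u_i\in S',\ j\ge0\}.
\]
Let $\psi^n$ fix $*$ and act on the words letter by letter, except that the value is $*$ when $s^n\in S'$.

\begin{lemma}\label{lem:elim}
Let $r:\ZZ S\to\ZZ S'$ be a linear retraction that commutes with $\psi^p$ for all $p$ in some set of primes, and let $X=X(S,S')$. There are linear maps
\[
\alpha:L(S,S')\to L(\ZZ X),\qquad \beta:T^+(\ZZ X)\to T^+(\ZZ S),
\]
commuting with these $\psi^p$, such that $\beta\sigma\alpha$ is a section of $T^+(\ZZ S)\to L(S,S')$ for every section $\sigma$ of $T^+(\ZZ X)\to L(\ZZ X)$.
\end{lemma}
\begin{proof}
Let $A=A_0\oplus A_1$ be a sum of free abelian groups and put $B=A_1\ot T(A_0)$. We construct an isomorphism $\theta:L(A)/L(A_0)\to L(B)$ and a map $\iota:T^+(B)\to T^+(A)$ with $\theta\pi\iota=\pi$, both natural in $A_0$ and $A_1$.

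By direct limits we may assume that the ranks are finite. Let $V=V_0\oplus V_1$ be the dual of $A$. Then $\pi$ is the graded dual of the inclusion of the free Lie ring $\mathrm{Lie}(V)$ in $T(V)$ \cite[Chapter 3]{Re}. Embed $V'=V_1\ot T(V_0)$ in $\mathrm{Lie}(V)$ by left-normed brackets. Lazard elimination \cite[Ch.~II, \S2.9]{Bo} gives $\mathrm{Lie}(V)=\mathrm{Lie}(V')\oplus\mathrm{Lie}(V_0)$, where $\mathrm{Lie}(V')$ is the ideal generated by $V_1$. Passing to enveloping algebras gives $T(V)=T(V')\ot T(V_0)$. The projection $\id\ot\varepsilon:T(V)\to T(V')$ is the identity on $\mathrm{Lie}(V')$. Let $\iota$ be its dual, and let $\theta$ be induced by the dual of $\mathrm{Lie}(V')\subseteq\mathrm{Lie}(V)$.

Now take $A_0=\ZZ S'$ and $A_1=\ker r\cong\ZZ S/\ZZ S'$. Then $B\cong\ZZ X/\ZZ{*}$ equivariantly. The quotient map $c:\ZZ X\to B$ has the equivariant section $e:x\mapsto x-*$. Put $\alpha=L(e)\theta$ and $\beta=\iota\, T(c)$.
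\end{proof}

We write $\sigma^\flat$ for the length-preserving component of $\beta\sigma\alpha$. It is a graded section. It commutes with one of these $\psi^p$ whenever $\sigma$ does.

\subsection{Mixable shuffle algebras with coefficients in a local ring}
Every local ring is a $\Zp$-algebra for some $p$. From here to the end of Section~\ref{sec:zp} we fix $p$ and write
\[
\psi=\psi^p,\qquad \delta(x)=(\psi(x)-x^p)/p.
\]
In this part of the paper $\psi^{\circ j}$ denotes the $j$-th iterate of $\psi$.

Let $Y$ be a set with a degree function $\ell:Y\to\ZZ_{>0}$. Let $f:Y\to Y\cup\{0\}$ preserve degrees where it is nonzero. For a $\Zp$-algebra $\bfk$, and with $x_{0,i}=0$, define
\[
\cW_{\bfk,\lambda}(Y,f)=\bfk[x_{y,i}\mid y\in Y,\ i\ge0]\big/\big\langle x_{y,i}^p+p\,x_{y,i+1}-\lambda^{(p-1)p^i\ell(y)}x_{f(y),i}\big\rangle .
\]
Put $\cW(Y,f)=\cW_{\Zp,1}(Y,f)$, which does not depend on $\ell$. A monomial is {\bf reduced} if all its exponents are less than $p$.

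\begin{lemma}\label{lem:w}
Let $\psi$ act on $\QQ[Y]$ as the ring endomorphism extending $f$. Then $x_{y,i}\mapsto\delta^i(y)$ identifies $\cW(Y,f)$ with the smallest $\delta$-stable $\Zp$-subalgebra of $\QQ[Y]$ containing $Y$. For the filtration by degree, its graded ring is $\Gamma(\Zp Y)$, and $\cW(Y,f)_{\bfk,\lambda}=\cW_{\bfk,\lambda}(Y,f)$.
\end{lemma}
\begin{proof}
The relations hold because $\delta\psi=\psi\delta$. They lower the number of factors in a monomial that is not reduced, so the reduced monomials span each $\cW_{\bfk,\lambda}(Y,f)$.

The leading term of $\delta^i(y)$ is $\pm y^{p^i}/p^{(p^i-1)/(p-1)}$. If $n=\sum a_ip^i$ with $0\le a_i<p$, then $v_p(n!)=\sum a_i(p^i-1)/(p-1)$. So, up to units, the leading terms of the reduced monomials are the basis elements $\prod y^{n_y}/n_y!$ of $\Gamma(\Zp Y)$. This proves injectivity and identifies the graded ring.

The image is $\delta$-stable because $\delta(\Zp)\subseteq\Zp$ and because $\delta(a+b)$ and $\delta(ab)$ are integral polynomials in $a,b,\delta a,\delta b$. Finally, the map $x_{y,i}\mapsto\delta^i(y)t^{p^i\ell(y)}$ sends the spanning set of $\cW_{\bfk,\lambda}(Y,f)$ to a basis of $\cW(Y,f)_{\bfk,\lambda}$.
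\end{proof}

Give $S$ any total order, and let $P$ be its subsemigroup of periodic elements. From now on $Y$ is the set of Lyndon words with a letter outside $P$, graded by length, and $Y_v$ is its subset of content $v$.

\begin{defn}
A map $f:Y\to Y\cup\{0\}$ is {\bf admissible} if, for every content $v$, we have $f(Y_v)\subseteq Y_{\psi v}\cup\{0\}$ and each element of $Y_{\psi v}$ has exactly one preimage in $Y_v$.
\end{defn}

The map $\psi:L_v\to L_{\psi v}$ is onto, since this is true of words. So $|Y_v|\ge|Y_{\psi v}|$, and admissible maps exist.

\begin{theorem}\label{thm:loc}
Let $S$ be any semigroup and $f$ any admissible map. For every $\Zp$-algebra $\bfk$ and every $\lambda\in\bfk$,
\[
\MS_{\bfk,\lambda}(S)\cong\MS_{\bfk,\lambda}(P)\ot_\bfk\cW_{\bfk,\lambda}(Y,f).
\]
\end{theorem}
\begin{proof}
We first construct a basis $(b_y)_{y\in Y}$ of $L(S,P)$ such that $b_y$ has the content of $y$ and $\psi b_y=b_{f(y)}$, where $b_0=0$. Suppose that the basis is chosen in content $\psi v$. Lifting it and adding a basis of the kernel of $\psi$ gives a basis in content $v$. By recursion, this handles all $v$ whose forward orbit reaches a content contained in $P$, where $L(S,P)$ vanishes.

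Any other forward orbit has no repetition, because a periodic content consists of periodic letters. Call two of the remaining contents equivalent if their forward orbits meet. In each class choose a content $v_0$ along whose forward orbit $|Y_v|$ is constant. On this orbit $\psi$ and $f$ are bijective from each content to the next. Choose a basis in content $v_0$ and push it forward. The rest of the class is then handled by the same recursion.

Next define $r:\ZZ S\to\ZZ P$. If $s^{p^j}\in P$ for some $j$, let $r(s)$ be the unique $u\in P$ with $u^{p^j}=s^{p^j}$. Otherwise let $r(s)=0$. This retraction commutes with $\psi$. The only periodic point of $\psi$ on $X=X(S,P)$ is $*$. So by Lemma~\ref{lem:order}, $\psi$ is weakly increasing for some total order on $X$. By Proposition~\ref{pp:dk} and Lemma~\ref{lem:elim}, $\sigma_X^\flat:L(S,P)\to T^+(\ZZ S)$ is a graded section that commutes with $\psi$.

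The algebra map $\QQ[Y]\to\QQ\ot H(S)$ given by $y\mapsto\sigma^\flat_X(b_y)$ therefore commutes with $\delta$. By Theorem~\ref{thm:known}(1) it sends $\cW(Y,f)$ into $\Zp\ot H(S)$. We obtain a homomorphism
\[
H(P)\ot\cW(Y,f)\to\Zp\ot H(S).
\]
On graded rings it is the isomorphism of Lemma~\ref{lem:gamma} for $M=\Zp\ot(L(P)\oplus L(S,P))$. So it is a filtered isomorphism, and the theorem follows.
\end{proof}

\section{Structure theorems on $\FF_p$}\label{sec:fp}

In weight $0$ the multiplication of $S$ plays no role, and the algebra is known \cite[Theorem 3.7]{GX}. It remains to find the periodic factor in weight $1$.

\subsection{Notations and preparatory lemmas}
For a subsemigroup $K\subseteq P$ put $E(K)=\MS_{\FF_p,1}(K)$. Every finite subset of $P$ generates a finite subsemigroup, on which $\psi$ is bijective. For finite nonempty $K$, let $\per(K)$ be the least common multiple of the periods of its elements, and put
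\[
D(K)=\{d\ \mid\ d\text{ divides }\per(K),\ \ p\nmid\per(K)/d\}.
\]
In $E(K)$ we have $x^p=\psi(x)$, so $E(K)$ is perfect. The $p$-adic completion of $H(K)$ is thus a strict $p$-ring. By \cite[Ch.~II, \S5]{Se}, for a perfect field $F$ of characteristic $p$ with Witt ring $W(F)$, reduction gives a bijection of sets of ring homomorphisms
\begin{equation}\label{eq:lift}
\Hom(H(K),W(F))\cong\Hom(E(K),F).
\end{equation}

Let $K$ be finite, and let $\gamma$ be an iterate of $\psi$ whose order on $K$ divides $p^b$. Define $\rho_\gamma(s)$ to be the unique $p^b$-th root in $K$ of $\prod_{0\le i<p^b}\gamma^i(s)$. This does not depend on $b$. The map $\rho_\gamma$ is a power map, so it preserves every subsemigroup. It retracts $K$ onto the fixed subsemigroup $K^\gamma$, and $\rho_\gamma\gamma=\rho_\gamma$.

The next lemma uses the norm argument of Smith theory. For its analogue in free pro-$p$ groups, compare~\cite{HR}.

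\begin{lemma}\label{lem:smith}
If a homomorphism $g$ from $E(K)$ to a field satisfies $g\gamma=g$, then $g\rho_\gamma=g$.
\end{lemma}
\begin{proof}
Both $g$ and $g\rho_\gamma$ are $\gamma$-invariant. So both vanish on the sum of any nontrivial $\gamma$-orbit of words. They agree on fixed words, hence on all $\gamma$-invariant elements. Evaluating them at $\prod_{0\le i<p^b}\gamma^i(x)$, for $x\in E(K)$, gives $g(x)^{p^b}=g(\rho_\gamma x)^{p^b}$.
\end{proof}

We also need an equivariant form of Brouwer's characterization of the Cantor set. Let a finite abelian group $C$ act on a metrizable profinite space $\Omega$. For a subgroup $J$, let $\Omega^J$ be the fixed set and $\Omega_J$ the set of points with stabilizer exactly $J$. Call $\Omega$ {\bf generic} if $\Omega^C\ne\emptyset$ and every nonempty $\Omega_J$ is dense in $\Omega^J$ and has no isolated point, except that $\Omega^C$ is allowed to be a single point.

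\begin{lemma}\label{lem:cantor}
A generic $C$-space is determined up to isomorphism by its set of stabilizers and by whether $\Omega^C$ is a single point.
\end{lemma}
\begin{proof}
Use an invariant metric. Call a clopen set a \emph{cell of type $J$} if it is $J$-stable, meets $\Omega_J$, and is disjoint from its translates by elements outside $J$. Every point of $\Omega_J$ lies in arbitrarily small cells of type $J$.

Every invariant clopen set $O$ is a finite disjoint union of orbits of arbitrarily small cells. Indeed, let $J$ be maximal among the stabilizers in $O$. Cover the compact set $O^J$ by small cells $V_1,\dots,V_r\subseteq O$ of type $J$. Replace $V_i$ by $V_i\setminus C(V_1\cup\dots\cup V_{i-1})$, and discard the sets that miss $O^J$. What remains of $O$ after removing the orbits of these cells has fewer stabilizers, and we conclude by induction.

Now let $\Omega$ and $\Omega'$ have the same invariants, and let $V\subseteq\Omega$ and $V'\subseteq\Omega'$ be cells of type $J$. Suppose that $CV$ is divided into the orbits of cells $V_1,\dots,V_r\subseteq V$ of types $J_i\subseteq J$. One of the types is $J$, say $J_1=J$. By genericity there are points $x_i\in V'\cap\Omega'_{J_i}$ in distinct orbits. (If $\Omega^C$ is a point, the type $C$ occurs at most once.) For $i\ge2$ choose cells $V_i'\subseteq V'$ of type $J_i$ around $x_i$, whose orbits are disjoint and avoid $x_1$. The part $V_1'$ of $V'$ outside these orbits is a cell of type $J$. So $CV'$ has a matching division.

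Start from the cells $\Omega$ and $\Omega'$ of type $C$, and refine alternately on the two sides, with mesh tending to zero. The limit is an equivariant homeomorphism.
\end{proof}

\subsection{The periodic factor}
For each content in $P$, choose an order of its letters and take the corresponding Lyndon words $w$. Let $\langle w\rangle$ be the subsemigroup generated by the letters of $w$. Let $z_{w,i}\in E(\langle w\rangle)$ be the reduction of $\delta^i(w)$, which has degree $p^i\ell(w)$. By Lemma~\ref{lem:gamma} and the leading terms computed in Lemma~\ref{lem:w}, the reduced monomials in the $z_{w,i}$ with $\langle w\rangle\subseteq K$ form a basis of $E(K)$ adapted to the filtration.

For each such generator $z$, the element $z^p=\psi(z)$ has degree less than $p\deg z$. Induction on the degree gives the following principle.
\begin{itemize}
\item[$(*)$] The reduced monomials in a set $\mathcal Z$ of generators span a subalgebra, provided that their span contains $z^p$ for every $z\in\mathcal Z$.
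\end{itemize}
Let $E(\partial K)$ be the subalgebra of $E(K)$ generated by all $E(K')$ with $K'\subsetneq K$.

\begin{prop}\label{pp:cell}
For a finite nonempty subsemigroup $K\subseteq P$, there is an isomorphism of $E(\partial K)$-algebras
\[
E(K)\cong E(\partial K)\ot R_K,\qquad R_K=\bigotimes_{d\in D(K)}(\FF_p\times\FF_{p^d})^{\ot\infty}.
\]
\end{prop}
\begin{proof}
Put $m=\per(K)$, $q=p^m$ and $C=\mathrm{Gal}(\FF_q/\FF_p)$. By Galois theory, $R\mapsto\Hom(R,\FF_q)$ is an anti-equivalence from $\FF_p$-algebras satisfying $x^q=x$ to profinite $C$-spaces. It turns tensor products into products and injections into surjections.

The Hopf algebras $E(K)$ and $E(\partial K)$ correspond to metrizable profinite groups $G$ and $Q$. The Frobenius in $C$ acts on them by the automorphism $g\mapsto g\psi$. The map $g\mapsto\sum_w g(w)w$ embeds $G$ in the group of series with constant term $1$ in $\FF_q\langle\langle K\rangle\rangle$, so $G$ is a pro-$p$ group. By \eqref{eq:lift}, $G$ also embeds in the same group over $W(\FF_q)$. Taking logarithms there shows that
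\begin{equation}\label{eq:root}
g^n=h^n\ \Longrightarrow\ g=h\qquad(g,h\in G,\ n\ge1).
\end{equation}
Let $N$ be the kernel of the surjection $G\to Q$. We show that $G\cong Q\times N$ as $C$-spaces over $Q$, and then identify $N$.

\smallskip
\emph{Step 1: $G^J\to Q^J$ is onto for every subgroup $J$ of $C$.}
Suppose first that $J$ is a $p$-group, with a generator that acts through the iterate $\gamma$ of $\psi$. Let $g'\in Q^J$. Lemma~\ref{lem:smith}, applied to each $K'\subsetneq K$, gives $g'\rho_\gamma=g'$. So if $g\in G$ lifts $g'$, then $g\rho_\gamma$ is a $J$-fixed lift.

For general $J$, first take fixed points under its Sylow $p$-subgroup. Then use the standard fact on coprime actions: a surjection of pro-$p$ groups that is equivariant for a finite group of order prime to $p$ is onto on fixed points.

\smallskip
\emph{Step 2: $G\to Q$ has a continuous equivariant section.}
List the subgroups of $C$ by decreasing size. Let $J$ be one of them, and suppose that an equivariant section $\tau$ is defined on the union $Q'$ of the fixed sets of the earlier ones.

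By Step 1, $G^J\to Q^J$ is a surjection of profinite groups. It has a continuous section \cite[\S2.2]{RZ}, so it is a trivial bundle. A nonempty closed subset of a metrizable profinite space is a retract. Hence the restriction of $\tau$ to $Q'\cap Q^J$ extends to a continuous section $\tau':Q^J\to G^J$.

The group $C/J$ acts freely on $O=Q^J\setminus Q'$. The set $O$ is a countable union of compact open sets, each disjoint from its nontrivial translates. So there is a relatively clopen $O_0\subseteq O$ that meets each orbit once. Put $\tau(cx)=c\tau'(x)$ for $x\in O_0$ and $c\in C$. This extension is equivariant, and continuous on $O$. If $x_n\in O_0$ and $cx_n\to y\in Q'$, then $c\tau'(x_n)\to c\tau(c^{-1}y)=\tau(y)$. So it is continuous on $Q'\cup Q^J$. The last subgroup is trivial, and we obtain $G\cong Q\times N$.

\smallskip
\emph{Step 3: the stabilizers of the elements of $N\setminus\{1\}$ are exactly the subgroups of order prime to $p$.}
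Suppose that $g\in N$ is fixed by an element of order $p$, acting through $\gamma$. Then $g=g\rho_\gamma$. Since $K^\gamma\ne K$, the map $\rho_\gamma$ sends $E(K)$ into $E(\partial K)$, where $g=\varepsilon$. Thus $g=1$.

Conversely, let $v$ be a content in which the elements of $K$ occur with multiplicities $1,2,\dots,|K|$. Its nondecreasing arrangement $w$ is a Lyndon word. The contents $\psi^{\circ j}v$, $0\le j<m$, are distinct. So we may choose the orders to make all the $\psi^{\circ j}w$ generators.

Let $E'$ be generated by $E(\partial K)$ and the words on $K$ shorter than $w$. By $(*)$, it is spanned by the reduced monomials in those generators $z_{u,i}$ of $E(K)$ that have $\langle u\rangle\neq K$ or degree less than $\ell(w)$. The powers $w^{\diamond a}$, $0\le a<q$, are the reduced monomials in the $\psi^{\circ j}w$. They are therefore independent over $E'$, and $E'[w]\cong E'[x]/\langle x^q-x\rangle$.

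The homomorphisms that equal $\varepsilon$ on $E'$ form a closed $C$-stable subgroup $N'$ of $N$. On $N'$ the map $g\mapsto g(w)$ is an equivariant homomorphism to $(\FF_q,+)$, and it is onto by the description of $E'[w]$. Let $J$ have order prime to $p$, and let $\xi\neq0$ generate the field $\FF_q^J$. By coprimality, $\xi$ lifts to a $J$-fixed element of $N'$. Its stabilizer is exactly $J$.

\smallskip
\emph{Step 4: identification of $N$.}
By \eqref{eq:root}, each $N^J$ is trivial or infinite. Also, if $J\subseteq J'$ and $N^{J'}\neq N^J$, then \eqref{eq:root} shows that $N^{J'}$ has infinite index in $N^J$, so it is nowhere dense there. Hence $N$ is generic. By Step 3, its stabilizers are $C$ and the subgroups of order prime to $p$, and $N^C$ is a point exactly when $p\mid m$.

The $C$-space of $R_K$ is $\prod_{d\in D(K)}(\{\mathrm{pt}\}\sqcup\ZZ/d)^{\mathbb N}$. It has the same invariants, and changing distant coordinates shows that it is generic. Now apply Lemma~\ref{lem:cantor}.
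\end{proof}

\subsection{Mixable shuffle algebras with coefficients in $\FF_p$}

\begin{theorem}\label{thm:fp}
Let $S$ be any semigroup, $f$ any admissible map, and $0\neq\lambda\in\FF_p$. Then
\[
\MS_{\FF_p,\lambda}(S)\cong\Big(\FF_p[Y]\big/\langle y^p-f(y)\mid y\in Y\rangle\Big)^{\ot\infty}\ot\ \bigotimes_{K}\ \bigotimes_{d\in D(K)}(\FF_p\times\FF_{p^d})^{\ot\infty},
\]
where $K$ runs over the finite nonempty subsemigroups of $P$.
\end{theorem}
\begin{proof}
The first factor is $\cW_{\FF_p,1}(Y,f)$. By Theorem~\ref{thm:loc} it remains to show that $E(P)\cong\bigotimes_KR_K$.

Let $\cK$ be a family of finite subsemigroups of $P$ that is closed under passing to subsemigroups. Let $E(\cK)$ be generated by the $E(K')$ with $K'\in\cK$. By $(*)$, the reduced monomials in the $z_{w,i}$ with $\langle w\rangle\in\cK$ form a basis of $E(\cK)$.

Suppose that $K\notin\cK$ and that all its proper subsemigroups lie in $\cK$. The reduced monomials in the $z_{w,i}$ with $\langle w\rangle=K$ are then a basis both of $E(\cK\cup\{K\})$ over $E(\cK)$ and of $E(K)$ over $E(\partial K)$. By Proposition~\ref{pp:cell},
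\[
E(\cK\cup\{K\})=E(\cK)\ot_{E(\partial K)}E(K)\cong E(\cK)\ot R_K
\]
as $E(\cK)$-algebras. Well-order the finite subsemigroups so that their sizes do not decrease, and use transfinite induction.
\end{proof}

\begin{coro}\label{co:fg}
Let $S$ be finitely generated and $0\ne\lambda\in\FF_p$. Let $h\ge0$ be least such that $s^{p^j}=t^{p^j}$ for some $j$ implies $s^{p^h}=t^{p^h}$. Let $D=\bigcup_KD(K)$. Let $R=\FF_p[x]$ if $S$ is infinite, and $R=\FF_p$ otherwise. Then
\[
\MS_{\FF_p,\lambda}(S)\cong\Big(R\ot\bigotimes_{j=1}^h\FF_p[x]/\langle x^{p^j}\rangle\ot\bigotimes_{d\in D}(\FF_p\times\FF_{p^d})\Big)^{\ot\infty}.
\]
\end{coro}
\begin{proof}
The number $h$ exists because the unitarization of $\ZZ S$ is Noetherian. An element $s$ of infinite order is not a $p^j$-th power for all $j$. Indeed, $s$ has infinite order in the unit group of the finitely generated monoid $S[s^{-1}]$, and this group is finitely generated and contains the images of all roots of $s$.

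Let $X=X(S,P)$ and $B=\ZZ X/\ZZ{*}$. On $\psi^{\circ h}X$ the map $\psi$ is injective, and only $*$ is infinitely divisible. So $\psi^{\circ h}(B/pB)$ is a free $\FF_p[\psi]$-module, nonzero exactly when $S$ is infinite. Hence $B/pB$ is the sum of this free module and a module of exponent exactly $\psi^{\circ h}$. It therefore has a basis made of chains $b_0\mapsto b_1\mapsto\cdots$, each infinite or of length at most $h$, and the length $h$ occurs if $h\ge1$.

Order this basis chain by chain. Its Lyndon words form a basis of $L(B)/p\cong L(S,P)/p$, because any finite set of its letters lifts, up to scalars, to part of a basis of $B$. The map $\psi$ arranges these Lyndon words in chains. Infinite chains occur exactly when $S$ is infinite, and the finite ones have length at most $h$. If $b_0$ starts a chain of length $h$, then $b_0\ot b_i$ starts one of length $h-i$ for $0<i<h$.

The algebra $\FF_p[Y]/\langle y^p-f(y)\rangle$ is $\Sym(M)/\langle x^p-\psi x\mid x\in M\rangle$ for $M=L(S,P)/p$. An infinite chain contributes $\FF_p[x]$ to it, and a chain of length $j$ contributes $\FF_p[x]/\langle x^{p^j}\rangle$. Since $S$ is countable, the result follows from Theorem~\ref{thm:fp}.
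\end{proof}

For example, $\MS_{\FF_2,1}(\ZZ/20)$ is the tensor product of countably many copies of each of $\FF_2[x]/\langle x^2\rangle$, $\FF_2[x]/\langle x^4\rangle$, $\FF_2\times\FF_2$ and $\FF_2\times\FF_{16}$.

\section{Structure theorems on $\ZZ_p$}\label{sec:zp}

If $\lambda\in p\ZZ_p$, then all $\lambda^{n-1}/n!$ lie in $\ZZ_p$. So Hoffman's exponential isomorphism with the shuffle algebra~\cite{Ho} is defined over $\ZZ_p$, and $\MS_{\ZZ_p,\lambda}(S)\cong\ZZ_p\ot\Gamma(L(S))$. We therefore assume that $\lambda$ is a unit.

Every $\cW(Y,f)$ has a cocommutative bialgebra structure in which $Y$ is primitive. This follows from Lemma~\ref{lem:w}, since its tensor square is $\delta$-stable. Let $\cW_m$ be $\ZZ_p\ot\cW(Y,f)$ for a single $m$-cycle $(Y,f)$, that is,
\[
\cW_m=\ZZ_p[x_{j,i}\mid j\in\ZZ/m,\ i\ge0]\big/\langle x_{j,i}^p+p\,x_{j,i+1}-x_{j+1,i}\rangle .
\]

\begin{theorem}\label{thm:zp}
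Let $S$ be any semigroup, $f$ any admissible map, and $\lambda\in\ZZ_p^\times$.
\begin{enumerate}
\item If no element of $P$ has period divisible by $p$, then
\[
\MS_{\ZZ_p,\lambda}(S)\cong\cW_{\ZZ_p,1}(Y,f)\ot\bigotimes_{|K|=1}\cW_1\ot\bigotimes_{|K|>1}\cW_{\per(K)}^{\ot\infty},
\]
where $K$ runs over the finite subsemigroups of $P$.
\item Otherwise the algebra $\MS_{\ZZ_p,\lambda}(S)$ has no cocommutative bialgebra structure. In particular it is not isomorphic to any $\cW_{\ZZ_p,1}(Y',f')$.
\item In both cases, for every $n\ge1$,
\[
\MS_{\ZZ/p^n,\lambda}(S)\cong\cW_{\ZZ/p^n,1}(Y,f)\ot\bigotimes_K\bigotimes_{d\in D(K)}\big(\ZZ/p^n\times W(\FF_{p^d})/p^n\big)^{\ot\infty}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
We may take $\lambda=1$.

(1) By Theorem~\ref{thm:loc} we may assume that $S=P$. Work over $\Zp$. Let $T_K$ and $L_K$ be the parts of $T^+(\ZZ P)$ and $L(P)$ whose contents generate $K$. The cyclic group $C$ of order $\per(K)$ acts on them through $\psi$, and its order is invertible. Averaging gives equivariant graded sections $L_K\to T_K$. Let $\sigma$ be their sum.

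By Lemma~\ref{lem:gamma} and leading terms, $\sigma$ induces a $\psi$-equivariant isomorphism $\Sym(\QQ\ot L(P))\cong\QQ\ot H(P)$, and the elements $\delta^i(\sigma x)$ generate $\Zp\ot H(P)$. Thus $\Zp\ot H(P)$ is the smallest $\delta$-stable subalgebra containing the image of $\sigma$. By Lemma~\ref{lem:w} it suffices to find bases of the $L_K$ that $\psi$ permutes in cycles of the stated lengths and numbers.

If $|K|=1$, then $L_K$ has rank one and trivial action. If $|K|>1$, then $L_K$ is a countably generated projective $\Zp[C]$-module. The contents in which all elements of $K$ occur, with distinct multiplicities, lie in free orbits and give a free summand of infinite rank. By the Eilenberg swindle, $L_K$ is free of countably infinite rank.

\smallskip
(2) In this part $H$ has coefficients in $\ZZ_p$. Suppose that $(\Delta',\varepsilon')$ is a cocommutative bialgebra structure on the algebra $H(S)$.

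Let $\phi$ be $\Delta'$ or $\varepsilon'$. The ring homomorphisms $\phi\psi$ and $\psi\phi$ agree modulo $p$. A word $w$ on $P$ lies in the image of $\psi^{\circ j}$ for every $j$. By Theorem~\ref{thm:known}(3) it then has the form $\sum_{i\le j}p^ia_i^{p^{j-i}}$, so $\phi\psi(w)\equiv\psi\phi(w)\bmod p^{j+1}$. Hence $\phi$ commutes with $\psi$ on $H(P)$. If an iterate of $\psi$ fixes an element, then it permutes the support of that element. It follows that $\Delta'$ maps $H(P)$ into $H(P)\ot H(P)$. So we may assume that $S=P$.

Let $\gamma$ be the automorphism of $P$ that acts on each finite subsemigroup as the $p$-primary component of $\psi$. Locally it is an iterate of $\psi$, so it commutes with $\Delta'$ and $\varepsilon'$. By hypothesis some $s\in P$ has a $\gamma$-orbit of length $e>1$. Put $\rho=\rho_\gamma$ and $\rho'=\rho_{\gamma^e}$; these are defined compatibly on all finite subsemigroups. By Lemma~\ref{lem:smith} and \eqref{eq:lift}, we have $\varepsilon'\rho=\varepsilon'\rho'=\varepsilon'$.

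Let $\nu$ be the convolution product, for $\Delta'$, of the algebra endomorphisms $\gamma^i\rho'$, $0\le i<e$. Since $\gamma^e\rho'=\rho'$ and $\Delta'$ is cocommutative, $\nu\gamma=\nu$. By Lemma~\ref{lem:smith} and \eqref{eq:lift} again, $g\nu\rho=g\nu$ for every homomorphism $g:H(P)\to W(\overline\FF_p)$. These homomorphisms separate the elements of $H(P)$, because $H(P)$ is a free module and $E(P)$ is reduced and integral over $\FF_p$. So $\nu\rho=\nu$.

Put $I'=\ker\varepsilon'$. On $I'/I'^2$ convolution becomes addition, and so
\[
(1+\gamma+\dots+\gamma^{e-1})\,\rho'\,(1-\rho)=0
\]
there. The translation $(\varepsilon'\ot\id)\Delta$ is an algebra automorphism. It commutes with $\gamma,\rho,\rho'$ and maps $I'$ onto $I=\ker\varepsilon$. Hence the same identity holds on $I/I^2$. Applied to the letter $s$, it gives
\[
s+\gamma(s)+\dots+\gamma^{e-1}(s)-e\rho(s)\in I^2 .
\]
This combination of letters is nonzero, as $\rho(s)$ is fixed by $\gamma$ and $s$ is not. But the letters are among the Lyndon words, which are polynomial generators over $\QQ_p$. This is a contradiction.

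\smallskip
(3) A perfect $\FF_p$-algebra has a unique flat lift to $\ZZ/p^n$, namely its ring of Witt vectors of length $n$. Apply this to $E(P)$, and use Theorem~\ref{thm:loc} and the proof of Theorem~\ref{thm:fp}.
\end{proof}

\section{Structure theorems on $\ZZ$}\label{sec:z}

\subsection{Mixable shuffle algebras with coefficients in $\ZZ$}
We first define a global counterpart of $\cW$, following the use of $\lambda$-operations in~\cite{Ha2}. Let $M$ be a positively graded free abelian group with degree-preserving endomorphisms $\psi^n$ such that $\psi^1=\id$ and $\psi^m\psi^n=\psi^{mn}$. For $x\in M$ define $e_m(x)\in\Sym(M\ot\QQ)$ by
\[
\sum_{m\ge0}e_m(x)t^m=\exp\Big(\sum_{n\ge1}(-1)^{n-1}\psi^n(x)\,t^n/n\Big).
\]
Let $\Lambda(M)$ be the subring generated by all the $e_m(x)$, filtered by degree.

\begin{lemma}\label{lem:lambda}
As $b$ runs over a homogeneous basis of $M$, the finite products $\prod_be_{m_b}(b)$ form a basis of $\Lambda(M)$. The graded ring of $\Lambda(M)$ is $\Gamma(M)$, and each $\psi^p$ lifts the Frobenius on $\Lambda(M)$.
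\end{lemma}
\begin{proof}
Sending the $n$-th power sum to $\psi^n(x)$ defines a homomorphism from the ring of symmetric functions to $\Lambda(M)$. It commutes with the $\psi^n$, which proves the last claim.

Among symmetric functions, $\prod_je_{m_j}(t_1^j,t_2^j,\dots)$ is the monomial function with $m_j$ parts equal to $j$, plus monomial functions with fewer parts. Also $e_ae_{a'}-\binom{a+a'}{a}e_{a+a'}$ involves only monomial functions with fewer than $a+a'$ parts. Hence $e_a(x)e_{a'}(x)-\binom{a+a'}ae_{a+a'}(x)$ is an integral combination of products $\prod_je_{m_j}(\psi^jx)$ with $\sum m_j<a+a'$.

The generating series turns sums in $M$ into products. So induction on the sum of the indices shows that the stated products span. Their leading terms $\prod b^{m_b}/m_b!$ form a basis of $\Gamma(M)$.
\end{proof}

\begin{lemma}\label{lem:dwork}
Let $\sigma:L(S,S')\to T^+(\ZZ S)$ be a graded section such that
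\begin{equation}\label{eq:dwork}
(\sigma\psi^p-\psi^p\sigma)\,\psi^{p^j}\equiv0\pmod{p^{j+1}}\quad\text{for all primes $p$ and all }j\ge0 .
\end{equation}
Then $\sigma$ induces a filtered isomorphism $H(S')\ot\Lambda(L(S,S'))\to H(S)$. The same holds over $\Zp$, where only the prime $p$ imposes a condition.
\end{lemma}
\begin{proof}
The sequence $a_n=\sigma(\psi^nx)$ satisfies the hypothesis of Theorem~\ref{thm:known}(3). So the algebra map extending $\sigma$ sends every $e_m(x)$ into $H(S)$. Now use Lemmas~\ref{lem:lambda} and~\ref{lem:gamma}.
\end{proof}

For the converse statements, note that the part of $L(S)$ of length two is $\bigwedge^2\ZZ S$.

\begin{lemma}\label{lem:nec}
Suppose that there is a filtered isomorphism $\Lambda(L(S))\to H(S)$. Then there is a section $\sigma:\bigwedge^2\ZZ S\to(\ZZ S)^{\ot2}$ that commutes with $\psi^p$ modulo $p$ for every $p$.

For such a section, let $\eta\in\bigwedge^2\ZZ S$ and $c\in\ZZ$. For all large $p$, the equality $\psi^p\eta=c\eta$ implies $\psi^p\sigma\eta=c\sigma\eta$.
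\end{lemma}
\begin{proof}
The isomorphism commutes with $\psi^p$ modulo $p$, since it commutes with $p$-th powers. The same is then true of the graded isomorphism $\phi:\Gamma(L(S))\to T(\ZZ S)$, and of the automorphism $\theta$ of $L(S)$ that $\phi$ induces on indecomposables modulo torsion. Take $\sigma=\phi\theta^{-1}$.

If $\psi^p\eta=c\eta$, then the coefficients of $\psi^p\sigma\eta-c\sigma\eta$ are divisible by $p$. They are bounded independently of $p$, so they vanish when $p$ is large.
\end{proof}

Let $U$ be the subsemigroup of all $s\in S$ with $s^n=s$ for some $n\ge2$. It is the union of the finite subgroups of $S$. An element has {\bf finite order} if it generates a finite subsemigroup.

\begin{defn}
The semigroup $S$ has {\bf bounded torsion} if there is an $N\ge2$ such that
\begin{enumerate}
\item $s^N$ is idempotent for every $s$ of finite order;
\item for $s,t$ of infinite order, $s^n=t^n$ implies $s^{\gcd(n,N)}=t^{\gcd(n,N)}$.
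\end{enumerate}
\end{defn}

Finite semigroups have bounded torsion, and so do semigroups in which all power maps are injective. So do the subsemigroups of any abelian group whose torsion subgroup has finite exponent, among them all finitely generated cancellative semigroups.

\begin{theorem}\label{thm:z}
Let $S$ have bounded torsion.
\begin{enumerate}
\item There is a filtered isomorphism $H(S)\cong H(U)\ot\Lambda(L(S,U))$. Hence, for every $\bfk$ and every $\lambda$,
\[
\MS_{\bfk,\lambda}(S)\cong\MS_{\bfk,\lambda}(U)\ot_\bfk\Lambda(L(S,U))_{\bfk,\lambda}.
\]
\item There is a filtered isomorphism $H(S)\cong\Lambda(L(S))$ if and only if $S$ contains no finite cyclic group of order at least $3$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Put $r(s)=s^{N+1}$ if $s$ has finite order, and $r(s)=0$ otherwise. This retraction $\ZZ S\to\ZZ U$ commutes with all $\psi^n$. Let $X=X(S,U)$. Condition \eqref{eq:dwork} passes from $\sigma$ to $\sigma^\flat$. So by Lemmas~\ref{lem:elim} and~\ref{lem:dwork}, it suffices to find a section $\sigma$ of $T^+(\ZZ X)\to L(\ZZ X)$ that satisfies \eqref{eq:dwork}.

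Let $\Pi$ be the set of primes at most $N$, and choose $k$ with $2^k\ge N$. We claim that for each $q\in\Pi$ there is a total order on $X$ such that
\begin{enumerate}
\item[(a)] $\psi^p$ is weakly increasing if $p=q$ or $p\notin\Pi$;
\item[(b)] $\psi^p$ is weakly increasing on $\psi^{p^k}X$ if $p\in\Pi\setminus\{q\}$.
\end{enumerate}
Granting this, let $\sigma_q$ be the section of Proposition~\ref{pp:dk} for this order. Choose integers $c_q$ with sum $1$ such that $p^k\mid c_q$ for all $p\in\Pi\setminus\{q\}$. Then $\sigma=\sum c_q\sigma_q$ is a section. By naturality, $(\sigma_q\psi^p-\psi^p\sigma_q)\psi^{p^j}$ vanishes unless $p\in\Pi\setminus\{q\}$ and $j<k$. In that case $p^{j+1}\mid c_q$. So $\sigma$ satisfies \eqref{eq:dwork}.

To prove the claim, write $X=X_0\sqcup X_\infty$, where $X_\infty$ consists of the words whose first letter has infinite order. Both parts are stable under all $\psi^n$. We order them separately and place $X_0$ first. We have $\psi^nX_0=\{*\}$ for $n\ge N$. So the order on $X_0$ given by Lemma~\ref{lem:order} for $g=\psi^q$ satisfies (a) and (b).

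If $u^n=u'^n$ in $U$, then $u$ and $u'$ lie in one group, whose exponent divides $N$. Together with the hypothesis, this gives
\begin{equation}\label{eq:gcd}
\psi^nx=\psi^nx'\ \Longrightarrow\ \psi^{\gcd(n,N)}x=\psi^{\gcd(n,N)}x'\qquad(x,x'\in X_\infty).
\end{equation}
Let $X^{(0)}$ be the set obtained from $X_\infty$ by formally inverting all $\psi^n$. The group $\QQ_{>0}$ acts freely on it. Order each orbit like $\QQ_{>0}$, and order the set of orbits arbitrarily. Then every $\psi^n$ is strictly increasing on $X^{(0)}$.

For $l\in\Pi$, let $X^{(l)}$ be obtained by inverting only the $\psi^n$ with $l\nmid n$. The positive rationals prime to $l$ act freely on it, so in the same way it has an invariant total order $\prec$. Two of its elements have the same image in $X^{(0)}$ exactly when they are equivalent in the sense of Lemma~\ref{lem:order} for $g=\psi^l$. That lemma gives an order on $X^{(l)}$ for which $\psi^l$ is weakly increasing. By the invariance of $\prec$, every $\psi^p$ with $p\ne l$ is strictly increasing for this order.

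The map
\[
X_\infty\to X^{(0)}\times\prod\nolimits_{l\in\Pi}X^{(l)}
\]
is injective. Indeed, let $x$ and $x'$ have the same image. The set of $n$ with $\psi^nx=\psi^nx'$ is closed under addition, and for each prime $l\mid N$ it contains a number prime to $l$. So it contains a number prime to $N$, and $x=x'$ by \eqref{eq:gcd}.

Order the product lexicographically, with $X^{(0)}$ first and $X^{(q)}$ last. Then (a) holds. By \eqref{eq:gcd}, two elements of $\psi^{p^k}X_\infty$ with the same image in $X^{(0)}$ have the same image in $X^{(p)}$. So the comparison of two elements of $\psi^{p^k}X_\infty$ is always decided in a factor on which $\psi^p$ is strictly increasing. This gives (b).

\smallskip
(2) If there is no such group, then $u^3=u$ for all $u\in U$. On $U$, every $\psi^n$ is then the identity or the idempotent map $\psi^2$. By Lemma~\ref{lem:order} and Proposition~\ref{pp:dk}, some graded section $L(U)\to T^+(\ZZ U)$ commutes with all $\psi^n$. So $H(U)\cong\Lambda(L(U))$ by Lemma~\ref{lem:dwork}. The retraction $r$ gives an equivariant isomorphism $L(S)\cong L(U)\oplus L(S,U)$, and we conclude by (1).

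Conversely, suppose that a filtered isomorphism exists and that $u$ generates a group of order $m\ge3$. Put $\eta=u\wedge u^{-1}$ and take $\sigma$ from Lemma~\ref{lem:nec}. For a large prime $p\equiv-1\pmod m$ we get $\psi^p\sigma\eta=-\sigma\eta$. So $\psi^p$ permutes the support of $\sigma\eta$, and the coefficients of $u\ot u^{-1}$ and $u^{-1}\ot u$ in $\sigma\eta$ are opposite. But their difference is $1$, since $\sigma$ is a section.
\end{proof}

\begin{remark}
Let $S$ be free on any set, and order it compatibly with multiplication. Each Lyndon word is uniquely $\psi^n(w)$ with $w$ a Lyndon word that is not a letterwise proper power. So Theorem~\ref{thm:z} makes $H(S)$ a polynomial ring on the $e_m(w)$, $m\ge1$. This recovers \cite[Theorems 5.3, 5.4]{GX}, with generators of the form found in~\cite{Ha2} for rank one.
\end{remark}

\subsection{Failure of the local-global principle}
Suppose that $S$ has no element of finite order. The section built in the proof of Theorem~\ref{thm:loc}, together with Lemma~\ref{lem:dwork}, gives a filtered isomorphism $\Zp\ot H(S)\cong\Zp\ot\Lambda(L(S))$ for every $p$. Nevertheless there may be none over $\ZZ$.

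Give four generators $x,y,z,a$ the degrees $1,1,1,2$ and the colors $0,1,2,4\in\ZZ/8$. Extend both additively to monomials. Let $S_0$ be the quotient of the free semigroup on them by the relations
\[
x^{16}=y^{16},\qquad y^8=a^4,
\]
and by the identification of any two monomials that have the same color and the same degree greater than $16$. Degree and color are well defined on $S_0$. In particular, no element has finite order.

\begin{theorem}\label{thm:ex}
There is no filtered isomorphism $\Lambda(L(S_0))\to H(S_0)$. Thus Theorem~\ref{thm:z}(1) does not extend to all finitely generated semigroups.
\end{theorem}
\begin{proof}
Suppose that there is one, and take $\sigma$ from Lemma~\ref{lem:nec}. Put
\[
\xi=(x-y)\wedge(y-z)=(x-y)\wedge(x-z),\qquad \sigma\xi=\sum c_{s,t}\,s\ot t .
\]
Let $p$ be a large prime. No defining relation applies to the monomials $z^{16}$ and $x^8$.

First, $\psi^{16}\xi=0$, so $\psi^{16}\sigma\xi\equiv0\pmod2$. The solutions of $s^{16}=x^{16}$ are $x$ and $y$. Hence $c_{x,x}+c_{x,y}+c_{y,x}+c_{y,y}$ is even.

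Second, $x^{4p}=z^{4p}$, so $\psi^p$ kills $\psi^4\xi$. By Lemma~\ref{lem:nec} it kills $\sigma\psi^4\xi$, and so $\psi^{4p}\sigma\xi\equiv0\pmod2$. By degree and color, the only solution of $s^{4p}=y^{4p}$ is $y$. Hence $c_{y,y}$ is even.

Third, $\psi^2\xi=\eta+\eta'$, where
\[
\eta=(x^2-y^2)\wedge(y^2-a),\qquad\eta'=(x^2-y^2)\wedge(a-z^2).
\]
Here $\psi^4\eta=0$ and $\psi^p\eta'=0$. So $\psi^4\sigma\eta\equiv0\pmod 2$ and $\psi^p\sigma\eta'=0$. Each of the equations $s^4=x^8$ and $s^p=x^{2p}$ has the single solution $x^2$. Thus $x^2\ot x^2$ has an even coefficient in both $\sigma\eta$ and $\sigma\eta'$, and therefore in $\psi^2\sigma\xi$. Hence $c_{x,x}$ is even.

It follows that $c_{x,y}+c_{y,x}$ is even. But $c_{x,y}-c_{y,x}$ is the coefficient of $x\wedge y$ in $\xi$, which is $1$.
\end{proof}

Theorems~\ref{thm:z}(2) and~\ref{thm:ex} exclude filtered isomorphisms only, whereas Theorem~\ref{thm:zp}(2) excludes all algebra isomorphisms.

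\subsection{Free commutative Rota-Baxter algebras}

\begin{theorem}
Let $S$ be an abelian monoid.
\begin{enumerate}
\item For every $\Zp$-algebra $\bfk$, every $\lambda\in\bfk$ and every admissible $f$,
\[
\RB_{\bfk,\lambda}(\bfk S)\cong\bfk S\ot\MS_{\bfk,\lambda}(P)\ot\cW_{\bfk,\lambda}(Y,f).
\]
If $p=0$ in $\bfk$ and $\lambda$ is a unit, then the middle factor is $\bfk\ot\bigotimes_KR_K$.
\item If $S$ has bounded torsion, for example if it is a finitely generated abelian group, then for every $\bfk$ and $\lambda$,
\[
\RB_{\bfk,\lambda}(\bfk S)\cong\bfk S\ot\MS_{\bfk,\lambda}(U)\ot\Lambda(L(S,U))_{\bfk,\lambda}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Combine \eqref{eq:rb} with Theorems~\ref{thm:loc}, \ref{thm:fp} and~\ref{thm:z}.
\end{proof}

\end{document}
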